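# A short proof of quasi-isometric rigidity for high-dimensional graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frigerio, Lafont and Sisto described the groups quasi-isometric to the fundamental group of an irreducible high-dimensional graph manifold. We give a short proof of their theorem that uses neither asymptotic cones nor the theory of relatively hyperbolic groups. The geometric part needs only thin triangles in $\mathbb H^m$ and the Hex theorem. The proof applies to every graph manifold with polynomially distorted walls.

## Introduction

A *graph $n$-manifold* $M$ is a connected manifold obtained from finitely many pieces $\overline N_i\times T^{l_i}$ by gluing some pairs of boundary tori affinely. Here $N_i$ is a complete, non-compact, finite-volume hyperbolic manifold of dimension $n-l_i\ge3$ with toric cusps, and $\overline N_i$ is $N_i$ with its cusps truncated. The manifold is *irreducible* if, in each gluing torus, the fundamental groups of the two adjacent torus factors intersect trivially.

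In the universal cover, the lifts of the pieces are *chambers* and the lifts of their boundary tori are *walls*. The walls are *polynomially distorted* if the Euclidean distance on each wall is bounded by a polynomial in the ambient distance.

Say that a group has *type $(N,l)$* if it has a finite-index subgroup $G$ fitting into exact sequences
$$1\to\mathbb Z^l\to G\to\Delta\to1,\qquad 1\to E\to\Delta\to\pi_1N'\to1,$$
where $\mathbb Z^l$ is central in $G$, $E$ is finite, and $N'$ is a finite cover of $N$.

**Theorem A.** *Let $M$ be a graph $n$-manifold that is irreducible or, more generally, has polynomially distorted walls. Let $\Gamma$ be a finitely generated group quasi-isometric to $\pi_1M$. Then a subgroup of index at most two in $\Gamma$ is the fundamental group of a finite graph of groups in which every edge group is virtually $\mathbb Z^{n-1}$ and every vertex group has type $(N_i,l_i)$ for some $i$.*

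We deduce it from the next two theorems, which we also prove.

**Theorem B.** *Let $X,X'$ be the universal covers of two such manifolds. A quasi-isometry $X\to X'$ sends each wall uniformly Hausdorff close to a wall, and each chamber uniformly Hausdorff close to a chamber. It induces an isomorphism of Bass–Serre trees.*

**Theorem C.** *Let $N$ be a complete, non-compact, finite-volume hyperbolic manifold of dimension at least $3$. Every finitely generated group quasi-isometric to $\pi_1N\times\mathbb Z^l$ has type $(N,l)$.*

### Previous work

For irreducible manifolds these theorems are due to Frigerio, Lafont and Sisto [FLS]. Theorem A is the main coarse-geometric result of their monograph, and its proof fills Chapters 7–10. It has three stages.

1. Walls are shown to be undistorted, using Osin's estimate for relatively hyperbolic groups and a surgery on paths.
2. Bi-Lipschitz $(n-1)$-flats in asymptotic cones are classified, using the tree-graded spaces of Druţu and Sapir [DS]. Further limiting arguments bring the result back to the universal cover.
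3. The stabilisers are identified, using theorems of Schwartz and Gromov.

The later account [Fr] also goes through asymptotic cones. Oh [Oh] extends the exact sequences of Theorem C to nilpotent factors, using a theorem of Kapovich, Kleiner and Leeb on quasi-isometries of products. I know of no other proof of Theorem A.

### What is new

Stages 1 and 2 are replaced by Sections 2–4. A path from $x$ to $y$ cannot stay far from a fibre lying "between" them unless it is exponentially long. Inside a flat, however, a fibre has codimension at least two, and the Hex theorem gives a detour of polynomial length around it. This comparison tolerates polynomial errors, so an easy quadratic bound replaces the undistortion theorem. Stage 3 follows the outline of [FLS], shortened by a single lemma that handles all the stabilisers.

The extension to polynomial distortion is also new. A problem suggested by Druţu and Papasoglu [FLS, §12.2] asks which additional hypotheses ensure that polynomially distorted walls are preserved by quasi-isometries. By Theorem B, none is needed if all walls are polynomially distorted.

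We do not reprove linear undistortion, which is no longer needed, or the topological and smooth rigidity theorems of [FLS].

### Results used

Apart from textbook hyperbolic geometry, the Švarc–Milnor lemma and Bass–Serre theory, we use three results. The last two appear only in Section 6 and are also used in [FLS].

* **Hex** [Ga]. Colour $\{0,\dots,j\}^k$ with colours $1,\dots,k$. Then for some $i$ there is a sequence of points of colour $i$ joining the faces $x_i=0$ and $x_i=j$, in which consecutive points differ by at most $1$ in each coordinate.
* **Schwartz** [Sc; DK, Ch. 24]. Let $N$ be as in Theorem C, and let $B\subset\mathbb H^m$ be the universal cover of $\overline N$, with its path metric.
  * (S1) Every $(K,K)$-quasi-isometry of $B$ is within hyperbolic distance $\beta(B,K)$ of the restriction of an isometry of $\mathbb H^m$.
  * (S2) Every finitely generated group quasi-isometric to $\pi_1N$ has a finite-index subgroup that maps with finite kernel onto a finite-index subgroup of $\pi_1N$.
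* **Gromov–Pansu** [Gr, Pa]. A finitely generated group quasi-isometric to $\mathbb R^l$ is virtually $\mathbb Z^l$.

Some ideas are borrowed. That fibres are too small to separate flats is the key point of [FLS], where it is used in the asymptotic cone. Inclusion (2) below is the thin-triangle property of transient points (see [Si]). Lemma 2 adapts a Floyd-metric estimate of Gerasimov [Ge], with a fibre in place of a base point, and uses Frink's chain argument [Fk]. That such estimates tolerate polynomial distortion was observed by Gerasimov and Potyagailo [GP].

## 1. Notation

Let $X$ be the universal cover of $M$. A chamber is a product $C=B\times\mathbb R^l$. Its *base* $B$ is $\mathbb H^m$ minus a family of open horoballs with disjoint closures, where $m\ge3$ and $l=n-m\le n-3$. The walls of $C$ are the sets $O\times\mathbb R^l$, with $O$ a boundary horosphere of $B$. The *fibres* of $C$ are the sets $\{b\}\times\mathbb R^l$. A fibre is always considered together with its chamber.

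A wall lies in one or two chambers. Those lying in two chambers separate $X$. They are the edges of the Bass–Serre tree $T$, whose vertices are the chambers.

Let $d_B$ be the path metric of $B$. Let $d$ be the distance on $X$ given by a Riemannian metric on $M$, scaled so that on each chamber it is at most the product distance. Write $|x-y|$ for Euclidean distance in a fibre or a wall. The two Euclidean metrics on a common wall of two chambers define the same affine structure and are uniformly comparable, so either may be used.

We write $N_r(Y)$ for the closed $r$-neighbourhood of $Y$. A *$K$-chain* is a finite sequence of points with consecutive distances at most $K$. The letter $c$ denotes constants depending only on $M$.

The first two facts below follow from properness and cocompactness of the deck group actions.

**(F1)** A ball meets finitely many walls and chambers. Distinct walls are at distance at least some $c_0>0$. Every point of a base is within $c$ of two distinct boundary horospheres.

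**(F2)** The inclusions of walls and chambers in $X$, and of $(B,d_B)$ in $\mathbb H^m$, are coarse embeddings: a bound on distance in the target gives a uniform bound in the source.

**(F3)** The $r$-neighbourhoods of two distinct boundary horospheres of $B$ meet in a set whose diameter is bounded in terms of $r$. No wall lies in a bounded neighbourhood of another.

The first part of (F3) is a standard property of disjoint horoballs. For the second, suppose $W\subset N_r(W')$ with $W'\neq W$. We may replace $W'$ by the first wall after $W$ on the way to $W'$. Both walls then lie in one chamber, and (F2) contradicts the first part.

Given a wall $V=O\times\mathbb R^l$ of $C$, *coordinates at $V$* are upper half-space coordinates on $\mathbb H^m$ in which $O$ is the plane at height $1$. Then $B$ lies at heights at most $1$, and its other boundary horospheres are Euclidean spheres of diameter less than $1$.

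## 2. Irreducibility gives quadratic distortion

**Lemma 1.** *Suppose $M$ is irreducible. If two points $x,y$ of a wall $W$ are joined by a path $\gamma$ of length $L$, then $|x-y|\le c(L+L^2)$.*

*Proof.* By a small perturbation we may assume that $\gamma$ meets the walls only finitely many times.

For a wall $V$ of a chamber $C$, let $p=p_{C,V}\colon C\to\mathbb R^{m-1}$ be the horizontal part of the base coordinate, in coordinates at $V$. This map is $1$-Lipschitz for the product metric, and it varies by at most $1$ on each other wall of $C$. On $V$ it is affine. Its linear part, also written $p$, has as kernel the direction of the fibres of $C$.

Consider a subpath of length $L'$ that stays on the $C$-side of $V$, with ends $u\in V$ and $u'\in C$. Then
$$|p(u)-p(u')|\le cL'.\tag{1}$$
To see this, follow the subpath from $u$. Whenever it reaches a wall $V'\ne V$ of $C$, jump to its last point on $V'$. The arcs not jumped over lie in $C$. There are at most $L'/c_0$ jumps, and each changes $p$ by at most $1$.

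Since $L+L^2$ is superadditive, we may cut $\gamma$ at its points on $W$. So assume that $\gamma$ stays on one side of $W$, that of the chamber $C\supset W$. It crosses at most $L/c_0$ other walls of $C$.

Let $V=C\cap C'$ be one of these walls, and put $p=p_{C,V}$ and $p'=p_{C',V}$. Each excursion of $\gamma$ beyond $V$ has both ends in the affine space $V$, so it has a displacement vector. Let $v_V$ be the sum of these vectors.

Applying (1) to the excursions gives $|p'(v_V)|\le cL$. Applying (1) to the complementary subpaths of $\gamma$ gives
$$|p(y)-p(x)-p(v_V)|\le cL.$$
As $x,y\in W\neq V$, we have $|p(y)-p(x)|\le1\le L/c_0$. Hence $|p(v_V)|\le cL$. Irreducibility says that the rational subspaces $\ker p$ and $\ker p'$ meet only in $0$. Therefore $|v_V|\le cL$.

Write $W=O\times\mathbb R^l\subset C$. The $O$-component of $y-x$ has norm at most $cL$, by (1). Its $\mathbb R^l$-component is the sum of the changes along the arcs of $\gamma$ in $C$ and the $\mathbb R^l$-components of the vectors $v_V$. This has norm at most $cL+cL^2$. ∎

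From now on we assume only that walls are polynomially distorted. By (F1), each fibre is a bounded parallel translate of a fibre contained in a wall. So there is a polynomial $P$ with positive coefficients such that
$$|x-y|\le P(d(x,y))\quad\text{whenever $x,y$ lie in a common wall or fibre.}$$

## 3. Fibres between two points

Fix a chamber $C=B\times\mathbb R^l$. Let $\widehat B$ be the union of $B$ and the ideal centres of its boundary horospheres. For $u,v\in\widehat B$, let $\langle u,v\rangle$ be the intersection of $B$ with the hyperbolic geodesic $[u,v]$. It is empty if $u=v$ is a centre. If $a$ lies on the boundary horosphere with centre $\xi$, then $\langle a,\xi\rangle=\{a\}$.

There is $\delta>0$ such that, in the metric $d_B$,
$$\langle u,w\rangle\subset N_\delta\big(\langle u,v\rangle\cup\langle v,w\rangle\big)\qquad\text{for all }u,v,w\in\widehat B.\tag{2}$$
Indeed, a point of $\langle u,w\rangle$ is within hyperbolic distance $1$ of a point $z$ on one of the other two sides of the triangle. If $z\notin B$, it lies at depth at most $1$ in a removed horoball, so at height at most $e$ in the corresponding coordinates. Follow that side downwards from $z$. Along a descending geodesic, the height drops by a factor of at least $\cosh2>e$ in length $2$. So the side reaches $B$ within length $2$, and (F2) gives (2).

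Define $\pi\colon X\to\widehat B$ as follows. For $x\in C$, let $\pi x$ be its base coordinate. Otherwise $x$ lies beyond a unique wall $O\times\mathbb R^l$ of $C$, and $\pi x$ is the centre of $O$. For a fibre $F=\{b\}\times\mathbb R^l$ of $C$, put
$$h_F(x,y)=d_B\big(b,\langle\pi x,\pi y\rangle\big)\in[0,\infty].$$
We say that $F$ lies *between* $x$ and $y$ if $h_F(x,y)\le\delta$.

Let $\varepsilon=(\log2)/(2\delta)$. The *$F$-weight* of a chain $x_0,\dots,x_j$ is $\sum_i e^{-\varepsilon d(x_i,F)}$.

**Lemma 2.** *For each $K$ there is $\eta(K)>0$ such that, if $F$ lies between $x$ and $y$, every $K$-chain $x=x_0,\dots,x_j=y$ with $j\geq1$ has $F$-weight at least $\eta(K)$.*

*Proof.* We first show that
$$d(z,z')\le K\quad\Longrightarrow\quad h_F(z,z')\ge d(z,F)-c_K,\tag{3}$$
where $c_K$ depends only on $K$ and $M$. If a geodesic from $z$ to $z'$ misses $C$, then $\pi z=\pi z'$ is a centre and $h_F(z,z')=\infty$. Otherwise let $a,a'$ be the base coordinates of its first and last points in $C$. Then $\langle\pi z,a\rangle=\{a\}$ and $\langle a',\pi z'\rangle=\{a'\}$, while $\langle a,a'\rangle$ has bounded diameter by (F2). Applying (2) twice, $\langle\pi z,\pi z'\rangle$ lies boundedly close to $a$. Since $d(z,F)\le K+d_B(a,b)$, this proves (3).

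Put $\sigma=e^{-\varepsilon h_F}$. Applying (2) twice also gives
$$\sigma(z_0,z_3)\le2\max\{\sigma(z_0,z_1),\sigma(z_1,z_2),\sigma(z_2,z_3)\},$$
and the same bound holds for two steps in place of three.

We claim that $\sigma(x_0,x_j)\le2S$, where $S=\sum_i\sigma(x_{i-1},x_i)$. Choose a step of the chain such that the steps before it contribute at most $S/2$ to this sum, as do the steps after it. This cuts the chain into at most three nonempty parts. By induction on $j$, the ends of each part satisfy $\sigma\le S$, and the claim follows.

By (3), we get $e^{-\varepsilon\delta}\le\sigma(x,y)\le2e^{\varepsilon c_K}\sum_i e^{-\varepsilon d(x_i,F)}$. ∎

**Lemma 3.**

*(a) For any $x,y\in X$ there are fibres $F_0\ni x,\ F_1,\dots,F_j\ni y$, with $j\geq1$, all between $x$ and $y$, such that any two consecutive ones lie in the $c$-neighbourhood of a common wall.*

*(b) For any wall $W$ and point $z\notin W$, some fibre $F\subset W$ lies between $z$ and every point of $W$.*

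*Proof.* (a) Take a shortest sequence of adjacent chambers leading from $x$ to $y$. In each of them, $\langle\pi x,\pi y\rangle$ is a finite union of compact segments. Subdivide these into steps of length at most $1$. List the fibres over the subdivision points in order, chamber after chamber, repeating the fibre if there is only one.

When the list passes through a horoball or into the next chamber, the two consecutive fibres lie in a common wall. Otherwise their base points are at most $1$ apart, and (F1) applies.

(b) Work in the chamber containing $W=O\times\mathbb R^l$ on the side of $z$. Let $\xi$ be the centre of $O$, and let $F$ be the fibre over the point $b$ where $[\pi z,\xi]$ meets $O$. For $w\in W$ we have $\langle\pi w,\xi\rangle=\{\pi w\}\subset\langle\pi z,\pi w\rangle$. So (2) puts $b$ within $\delta$ of $\langle\pi z,\pi w\rangle$. ∎

## 4. Flats lie near walls

Fix integers $k\ge n-1$ and $A\ge1$. An *$A$-flat* is a map $q\colon\mathbb R^k\to X$ such that, for all $u,v$,
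$$d(q(u),q(v))\le A(1+|u-v|),\qquad |u-v|\le A\big(1+d(q(u),q(v))\big)^A.$$
Let $Q$ be the image of an $A$-flat $q$. In this section, constants and polynomials depend only on $M$, $k$ and $A$. Polynomials have positive coefficients, and $\operatorname{poly}$ denotes an unspecified one. Given a fibre $F$, write $\rho(u)=d(q(u),F)$.

**Lemma 4.** *There is a polynomial $a$ with the following property. For every fibre $F$, every $s\ge0$ and all $u,v\in\mathbb R^k$, there is a $1$-chain in $\{\rho>s\}$ that starts within $a(s)$ of $u$, ends within $a(s)$ of $v$, and has at most $a(s)^k(1+|u-v|)^k$ points.*

*Proof.* For $w$ in $Z=\{\rho\le s\}$, let $\phi(w)\in F=\mathbb R^l$ be a point nearest to $q(w)$. If $w,w'\in Z$ and $|w-w'|\le1$, then
$$|\phi(w)-\phi(w')|\le\lambda:=P(2s+2A).$$

Give $w\in Z$ a colour $i\in\{1,\dots,l+1\}$ such that every coordinate of $\phi(w)/\lambda$ is at distance at least $1$ from the set $2i+2(l+1)\mathbb Z$. This is possible because each of the $l$ coordinates excludes at most one colour.

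Along a $1$-chain of colour $i$, no coordinate of $\phi/\lambda$ can cross that set. So the $\phi$-image of the chain has diameter at most $2k^2\lambda$, and its $q$-image has diameter at most $2s+2k^2\lambda$. The chain itself therefore has diameter less than $D(s)$, for some polynomial $D$.

We have used at most $l+1\le n-2\le k-1$ colours. Give colour $k$ to all points outside $Z$.

Take a rectangular box with central axis $[u,v]$, regarded as its $k$-th direction, whose other sides have length $D(s)$. If $u=v$, use any direction and a box of height zero. Map the board $\{0,\dots,j\}^k$ onto a regular grid spanning the box, with $j=\lceil\sqrt k\,(D(s)+|u-v|)\rceil$, and pull back the colouring. Neighbouring points of the board go to points at distance at most $1$.

By the Hex theorem, a $1$-chain of some colour $i$ crosses the box in the $i$-th direction. The choice of $D$ forces $i=k$. We may assume the chain has no repetitions, so it has at most $(j+1)^k$ points. Thus $a=\sqrt k\,(D+1)+2$ works. ∎

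Since $|\rho(u)-\rho(v)|\le A(1+|u-v|)$, the case $u=v$ has the following consequence.

**(∗)** *For all $r,s\geq0$, every point of $\mathbb R^k$ is within $a(s+A(1+r))$ of the centre of a closed $r$-ball on which $\rho>s$.*

**Lemma 5.** *For each $r\geq0$ there is $R(r)$ such that every fibre $F$ between two points $x,y\in N_r(Q)$ passes within $R(r)$ of $x$ or of $y$.*

*Proof.* Call $u\in\mathbb R^k$ *$s$-deep* if $\rho>s$ on the closed ball of radius $a(s)$ about $u$. An $(s+1)$-deep point is $s$-deep. By (∗), every point is within $\operatorname{poly}(s)$ of an $s$-deep point. Adding a straight piece at each end of the chain in Lemma 4 shows that two $s$-deep points $u,v$ are joined by a $1$-chain in $\{\rho>s\}$ with at most $\operatorname{poly}(s)(1+|u-v|)^k$ points.

Suppose $x$ and $y$ are both farther than $R$ from $F$. Choose $u,v$ with $q(u)$ and $q(v)$ within $r+1$ of $x$ and $y$ respectively. Given an integer $s_0\geq 0$, the points $u,v$ are $s_0$-deep once $R$ is large enough.

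Put $u_{s_0}=u$ and $v_{s_0}=v$. For integers $s>s_0$, choose $s$-deep points $u_s,v_s$ within $\operatorname{poly}(s)$ of $u,v$ respectively. For $t>s_0$, join consecutive terms of
$$u_{s_0},\ u_{s_0+1},\ \dots,\ u_t,\ v_t,\ \dots,\ v_{s_0+1},\ v_{s_0}$$
by chains as above. Apply $q$, and add $x$ and $y$ at the ends. The result is a $K$-chain from $x$ to $y$, where $K=\max(2A,r+1)$. Its $F$-weight is at most
$$\sum_{s\ge s_0}\operatorname{poly}(s)e^{-\varepsilon s}\;+\;2e^{-\varepsilon R}\;+\;\operatorname{poly}(t)(1+|u-v|)^ke^{-\varepsilon t}.$$

Choose $s_0$ and then $R$, independently of $x,y,F$, so that each of the first two terms is less than $\eta(K)/3$. The third term tends to $0$ as $t\to\infty$. This contradicts Lemma 2. ∎

**Proposition 6.** *The image $Q$ of an $A$-flat lies in a neighbourhood of a wall, of radius depending only on $M$, $k$ and $A$.*

*Proof.* Fix $x\in Q$. Given $y\in Q$, take the fibres of Lemma 3(a). Each passes within $R(0)$ of $x$ or of $y$. The first contains $x$ and the last contains $y$. So some fibre within $R(0)$ of $x$ is followed by one within $R(0)$ of $y$. Hence a single wall passes within $r=R(0)+c$ of both points. It follows that
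$$Q\subset N_r(W_1)\cup\dots\cup N_r(W_J),$$
where $W_1,\dots,W_J$ are the finitely many walls within $r$ of $x$.

We claim that $Q\subset N_{R(r)}(W_i)$ for some $i$. If not, choose for each $i$ a point $z_i\in Q$ farther than $R(r)$ from $W_i$. Let $F_i\subset W_i$ be the fibre given by Lemma 3(b). By Lemma 5, every point of $W_i\cap N_r(Q)$ is within $R(r)$ of $F_i$. So, with $s=r+R(r)$,
$$Q\subset N_s(F_1)\cup\dots\cup N_s(F_J).$$

By (∗), for any prescribed radius, every sufficiently large ball of $\mathbb R^k$ contains a ball of that radius whose image misses $N_s(F_i)$. Applying this for $i=1,\dots,J$ in turn gives a point of $Q$ outside all the sets $N_s(F_i)$, a contradiction. ∎

## 5. Proof of Theorem B

**Walls.** Let $f\colon X\to X'$ be a quasi-isometry with quasi-inverse $g$. By symmetry, assume that the dimensions satisfy $n\ge n'$. The restriction of $f$ to a wall $W$ is an $A$-flat, with $A$ independent of $W$. By Proposition 6, $f(W)$ lies in a uniform neighbourhood of a wall $W'$.

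By (F2) this gives a coarse embedding $\mathbb R^{n-1}\to\mathbb R^{n'-1}$, so $n=n'$ by volume growth. Proposition 6 therefore applies to $g$ as well, and $g(W')$ lies in a uniform neighbourhood of a wall. By (F3) that wall is $W$. Thus $W\mapsto W'$ is a bijection, and $f(W)$ is uniformly Hausdorff close to $W'$.

**Chambers.** We use the following criterion.

*Distinct walls $W_1,W_2$ lie in a common chamber if and only if, for every third wall $W$ and every $r$, they are joined by a path missing $N_r(W)$.*

If they lie in no common chamber, then a third wall separates them. Conversely, suppose both lie in $C=B\times\mathbb R^l$. Let $V$ be the wall of $C$ that equals $W$ or has $W$ beyond it. In coordinates at $V$, let $Y\subset C$ be the set of points whose base coordinate has height $t$.

The set $Y$ is the product of $\mathbb R^l$ with the complement in $\mathbb R^{m-1}$ of a locally finite family of open round balls with disjoint closures. Since $m-1\ge2$, it is path connected. For small $t$ it is farther than $r$ from $V$, hence from $W$, and it meets each $W_i$ different from $V$. This settles the case $V\ne W_1,W_2$.

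If $V=W_1$, say, choose an arc from $W_1$ to $Y$. The deck transformations preserving $C$ and $W_1$ preserve $Y$ and act cocompactly on $W_1$. By (F3), one of them moves the arc off $N_r(W)$. This proves the criterion.

The criterion is invariant under $f$ and $g$. Since $T$ is a tree, the sets of walls of chambers are exactly the maximal families of walls that pairwise share a chamber. So $W\mapsto W'$ induces a bijection of chambers that preserves incidence, and hence an isomorphism of Bass–Serre trees. By (F1), each chamber is uniformly Hausdorff close to the union of its walls. Thus $f$ sends it uniformly Hausdorff close to the corresponding chamber. ∎

## 6. Proofs of Theorems C and A

Let $\varphi\colon\Gamma\to X$ be a quasi-isometry with quasi-inverse $\psi$, and put $\gamma x=\varphi(\gamma\psi(x))$. These maps are quasi-isometries of $X$ with uniform constants, and they satisfy the axioms of an action up to uniformly bounded error. Each orbit map $\gamma\mapsto\gamma x_0$ is a quasi-isometry.

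**Lemma 7.** *Let $\Gamma$ act on a set $I$. Let $(Y_i)_{i\in I}$ be nonempty subsets of $X$ such that each ball meets $Y_i$ for only finitely many $i$. Suppose $\gamma Y_i$ lies in a uniform neighbourhood of $Y_{\gamma i}$, for all $\gamma$ and $i$. Then $I$ has finitely many orbits, and for each stabiliser $\Gamma_i$ the set $\Gamma_ix_0$ is at finite Hausdorff distance from $Y_i$.*

*Proof.* Choose $r$ such that every point of $X$ is within $r$ of a point of $\Gamma x_0$. If $d(\gamma x_0,Y_i)\le r$, then $Y_{\gamma^{-1}i}$ meets a fixed ball about $x_0$. So $\gamma^{-1}i$ lies in a fixed finite set, and there are finitely many orbits.

For fixed $i$, it also follows that such elements $\gamma$ lie in finitely many cosets $\Gamma_i\gamma_j$, hence boundedly close to $\Gamma_i$. So $Y_i$ lies in a bounded neighbourhood of $\Gamma_ix_0$. Conversely, for $\gamma\in\Gamma_i$ the point $\gamma x_0$ is boundedly close to $\gamma Y_i$, hence to $Y_i$. ∎

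We use the Švarc–Milnor lemma in the following form. If a group carries a left-invariant pseudometric with finite balls and is coarsely equivalent to a geodesic space, then it is finitely generated, and the equivalence is a quasi-isometry for its word metric.

### Proof of Theorem C

Let $\Gamma$ be the given group, and take $X=B\times\mathbb R^l$ with the product metric. Toric cusps were used above only to describe the gluings, and here there are none. So Theorem B applies to $X$.

**Descent to the base.** By (F1), every fibre lies uniformly close to two distinct walls. By Theorem B, so does its image under any $\gamma\in\Gamma$. By (F3), this image projects to a uniformly bounded subset of $B$. Hence the maps $\bar\gamma(b)=\operatorname{pr}_B\gamma(b,0)$ satisfy $\bar\gamma\circ\operatorname{pr}_B=\operatorname{pr}_B\circ\gamma$ up to uniformly bounded error. They are uniformly coarsely Lipschitz and compose correctly up to uniformly bounded error. So they are quasi-isometries of $B$ with uniform constants.

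By (S1), each $\bar\gamma$ is within a uniform distance $\beta$ of an isometry $\theta(\gamma)$ of $\mathbb H^m$. This isometry is unique, because the centres of the boundary horospheres are dense in $\partial\mathbb H^m$. Hence $\theta$ is a homomorphism. Let $\Lambda$ be its image, and fix $x_0=(b_0,0)$.

**The image.** Each $\lambda\in\Lambda$ sends each boundary horosphere uniformly close to a boundary horosphere, and so sends centre to centre. Choose finitely many centres such that only the identity isometry fixes them all. If $d_{\mathbb H}(b_0,\lambda b_0)\le r$, then $\lambda$ sends them to centres of horospheres boundedly close to $b_0$. There are finitely many of those, so there are finitely many such $\lambda$.

Thus $\Lambda$ acts properly on $\mathbb H^m$. Since $\Gamma x_0$ is coarsely dense in $X$, the orbit $\Lambda b_0$ is at finite Hausdorff distance from $B$. By (F2) and Švarc–Milnor, $\Lambda$ is quasi-isometric to $(B,d_B)$, hence to $\pi_1N$. By (S2), a finite-index subgroup $\Lambda'$ of $\Lambda$ maps with finite kernel onto a finite-index subgroup of $\pi_1N$.

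**The kernel.** Apply Lemma 7 with $I=\Lambda$, on which $\Gamma$ acts through $\theta$ by left multiplication, and
$$Y_\lambda=\{b\in B: d_{\mathbb H}(b,\lambda b_0)\le\beta\}\times\mathbb R^l .$$
It shows that $(\ker\theta)x_0$ is at finite Hausdorff distance from a fibre, which is isometrically embedded in $X$. So $\ker\theta$ is finitely generated, undistorted in $\Gamma$, and quasi-isometric to $\mathbb R^l$.

By Gromov–Pansu, $\ker\theta$ contains $\mathbb Z^l$ with finite index. Intersecting its finitely many subgroups of that index gives a subgroup $H\cong\mathbb Z^l$ that is normal and undistorted in $\Gamma$.

Let $\|\cdot\|$ be a norm on $H$. For $z\in H$, $\gamma\in\Gamma$ and $j\geq1$,
$$j\,\|\gamma z\gamma^{-1}\|=\|\gamma z^j\gamma^{-1}\|\le\kappa\,\big(2|\gamma|_\Gamma+j|z|_\Gamma\big),$$
for a constant $\kappa$. Letting $j\to\infty$ gives $\|\gamma z\gamma^{-1}\|\le\kappa|z|_\Gamma$. So each element of a basis of $H$ has finitely many conjugates, and the centraliser $Z_\Gamma(H)$ has finite index in $\Gamma$.

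Put $G=Z_\Gamma(H)\cap\theta^{-1}(\Lambda')$. This subgroup has finite index in $\Gamma$ and contains $H$ centrally. The quotient $\Delta=G/H$ maps with finite kernel onto a finite-index subgroup of $\pi_1N$. ∎

### Proof of Theorem A

By Theorem B and (F3), $\Gamma$ acts on the tree $T$. The subgroup preserving the two classes of the bipartition of $T$ has index at most two and acts without inversions. Replace $\Gamma$ by this subgroup. By Bass–Serre theory, it is the fundamental group of a graph of groups over $\Gamma\backslash T$ whose edge and vertex groups are stabilisers of walls and chambers.

Apply Lemma 7 to the walls and to the chambers. It shows that the graph is finite. Together with (F2) and Švarc–Milnor, it also shows that each stabiliser is finitely generated and quasi-isometric to its wall or chamber, taken with the intrinsic metric.

An edge group is therefore quasi-isometric to $\mathbb R^{n-1}$, and is virtually $\mathbb Z^{n-1}$ by Gromov–Pansu. A vertex group is quasi-isometric to some $\pi_1N_i\times\mathbb Z^{l_i}$, and has type $(N_i,l_i)$ by Theorem C. ∎
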